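# A Short Proof of the Constant Gap Results for the Two-user Gaussian Causal Cognitive Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian Causal Cognitive Interference Channel (GCCIC), a full-duplex cognitive source overhears a primary source through a noisy link. Cardone, Tuninetti, Knopp and Salim established constant gap results for the symmetric GCCIC, for four regimes of the general GCCIC, and for the Z- and S-channels. This paper gives a short proof of all four of their theorems, with the same or smaller gaps.

Instead of computing achievable regions and comparing them with an outer bound, we fix a point of the outer bound and write down powers and rate splits that come close to it. One cooperative scheme and the classical Han–Kobayashi region suffice. The argument also lowers the symmetric sum-capacity gap from 3.16 to 2.67 bits per user, and gives a 2 bit gap whenever cooperation is strong and the interference at the primary receiver is weak.

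## I. Introduction

The GCCIC has a primary pair (PTx, PRx) and a cognitive pair (CTx, CRx) on one channel. The CTx learns about the primary message only by listening to the PTx. It can then relay that message to the PRx, or precode against it for the benefit of the CRx.

Cardone, Tuninetti, Knopp and Salim [1] showed that these operations are optimal to within a few bits in many regimes. Their proof specializes a general coding theorem, performs Fourier–Motzkin elimination, extracts five Gaussian schemes, and bounds the gap regime by regime. Our aim is to reach the same conclusions directly.

### A. Related Past Work

*1) Bilateral source cooperation.* Outer bounds were derived by Høst-Madsen [2], Tuninetti [3], and Prabhakaran and Viswanath [4]. Yang and Tuninetti [5] gave the inner bound on which [1] rests. Constant gap results for noiseless conferencing links, a different model, appear in [6], [7].

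*2) Unilateral source cooperation.* The closest work is [1], and we know of no shorter proof of its theorems. The sequel [8] adds bounds on $2R_p+R_c$ and $R_p+2R_c$. It uses them to approximate the whole symmetric capacity region in the regimes that [1] left open.

*3) Non-causal cognition.* If the CTx knows the primary message in advance, Dirty Paper Coding (DPC) [9] is optimal for weak interference at the PRx [10], [11]. For all gains the capacity is known to within 1 bit [12].

### B. Contributions and Paper Organization

Section II states one outer bound and two inner bounds. Sections III, IV and V treat the symmetric channel, the general channel, and the Z- and S-channels. Section VI concludes. The Appendices prove the outer bound and the cooperative inner bound. No result of [1] or [5] is assumed.

The building blocks are known. The cooperative scheme is a Gaussian variant of the one in [5] and [1, App. C], and sending private signals at the noise level is the idea of [13]. The power choices in Sections III-C and IV-C follow [1]. The simplification comes from three changes.

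1. The rate split is an explicit function of the target pair, so the cooperative scheme needs no elimination or redundancy analysis.
2. One converse inequality, (2c), says what the cognitive rate costs the PRx in both weak and strong interference.
3. Under strong cooperation, both sources attenuate their relayed private signals by the same factor, determined by the common rate. This one choice settles all channels with weak interference at the PRx.

## II. System Model and Background

Logarithms are in base 2. We write $x=2^{R_p}$ and $y=2^{R_c}$, and call $(x,y)$ achievable when $(R_p,R_c)$ is.

### A. The Gaussian noise channel

The outputs at the CTx, PRx and CRx are

$$
\begin{aligned}
Y_{\mathsf f}&=\sqrt{C}\,X_p+Z_{\mathsf f},\\
Y_p&=\sqrt{S_p}\,X_p+\sqrt{I_c}\,e^{j\theta_c}X_c+Z_p,\\
Y_c&=\sqrt{I_p}\,e^{j\theta_p}X_p+\sqrt{S_c}\,X_c+Z_c .
\end{aligned}\tag{1}
$$

The noises are independent $\mathcal{CN}(0,1)$, and both inputs have average power at most 1. The messages $W_p,W_c$ are independent and uniform. The PTx encodes $W_p$, while $X_{c,i}$ is a function of $(W_c,Y_{\mathsf f}^{i-1})$. Define

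$$
\begin{aligned}
A_p&=1+S_p+I_c, & P_p&=1+\tfrac{S_p}{1+I_p}, & E_p&=P_p+I_c,\\
A_c&=1+S_c+I_p, & P_c&=1+\tfrac{S_c}{1+I_c}, & E_c&=P_c+I_p,
\end{aligned}
$$

and $\mu=\min\{1,I_c/S_c\}$, with $\mu=1$ if $S_c=0$.

As in [1], gaps are counted per user. The capacity region is known to within $\gamma$ bits if $([R_p-\gamma]^+,[R_c-\gamma]^+)$ is achievable for every $(R_p,R_c)$ in an outer bound. The sum-capacity is known to within $\gamma$ bits if an achievable sum-rate is within $2\gamma$ of an upper bound.

### B. Outer bound for the GCCIC

**Lemma 1.** Every achievable pair belongs to the set $\mathcal O$ of pairs $x,y\ge1$ such that

$$y\le 1+S_c,\tag{2a}$$
$$x\le 1+S_p+C,\tag{2b}$$
$$x\,\big(1+\mu(y-1)\big)\le 2A_p,\tag{2c}$$
$$xy\le 2A_c\,\frac{1+C+\max\{S_p,I_p\}}{1+I_p},\tag{2d}$$
$$xy\le 4E_p(E_c+CP_c).\tag{2e}$$

The first two are cut-set bounds. The others are relaxations of the bounds in [3], [10], [11] for (2c), in [3] for (2d), and in [4], [8] for (2e). Appendix A proves all five.

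The ratio $y/(1+\mu(y-1))$ is nondecreasing in $y$, and at $y=1+S_c$ it is at most $P_c$. Hence (2a) and (2c) give

$$xy\le 2A_pP_c.\tag{3}$$

### C. Inner bounds for the GCCIC

**Lemma 2 (Han–Kobayashi).** The pair $(\xi/2,\eta/2)$ is achievable without cooperation if $\xi,\eta>2$ and

$$\xi\le1+S_p,\qquad \eta\le1+S_c,\qquad \xi\eta\le\min\{A_pP_c,\,A_cP_p\},\tag{4a}$$
$$\xi\eta\le E_pE_c,\qquad \xi^2\eta\le A_pP_pE_c,\qquad \xi\eta^2\le A_cP_cE_p.\tag{4b}$$

*Proof.* The Han–Kobayashi region with common parts $U_p,U_c$ [14, Thm. 6.4] is given by (4) for $(\xi,\eta)=(x,y)$, after replacing $1+S_p,\ A_p,\ P_p,\ E_p$ by 2 raised to

$$I(X_p;Y_p|U_c),\quad I(X_p,U_c;Y_p),\quad I(X_p;Y_p|U_p,U_c),\quad I(X_p,U_c;Y_p|U_p),$$

and likewise for the other user. Take Gaussian inputs with private powers $1/(1+I_p)$ and $1/(1+I_c)$. Noise plus private interference has power at most 2 at each receiver, so each replacement is at least half the quantity it replaces. ∎

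In the cooperative scheme each message has a common and a private part, so that $x=x_0x_1$ and $y=y_0y_1$. The inputs are

$$X_p=V+D+F,\qquad X_c=U+B+T,$$

and a lower-case letter denotes the power of the corresponding layer.

- $V$ and $U$ are common layers, decoded at both receivers.
- $D$ and $B$ carry the previous block's primary message, which both sources know.
- $F$ carries the fresh primary private message.
- $T$ carries the cognitive private message, precoded against $D$ and $B$.

**Lemma 3.** Let $v+d+f=u+b+t=1$ with nonnegative terms, let $x_0,x_1,y_0,y_1\ge1$, and put

$$N_p=1+tI_c,\qquad N_c=1+(d+f)I_p+(b+t)S_c .$$

Then $(x,y)=(x_0x_1,\,y_0y_1)$ is achievable if

$$x_1\le1+fC,\qquad x\le1+(v+f)C,\tag{5a}$$
$$x_1N_p\le A_p-vS_p-uI_c,\qquad x_1y_0N_p\le A_p-vS_p,\qquad xy_0N_p\le A_p,\tag{5b}$$
$$y_0N_c\le A_c-vI_p,\qquad x_0y_0N_c\le A_c,\tag{5c}$$
$$y_1\le1+\frac{tS_c}{1+fI_p}.\tag{5d}$$

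If $d=b=0$, condition (5a) may be replaced by $x_0\le(1+C)/(1+fC)$. If $d=b=0$ or $t=0$, the scheme uses superposition coding only.

The proof is in Appendix B. Below, unspecified powers are 0 and unspecified factors $x_i,y_i$ are 1. For example, $v=u=1$, $x_0=x$, $y_0=y$ achieves

$$x\le1+C,\qquad y\le1+\min\{S_c,I_c\},\qquad xy\le\min\{A_p,A_c\}.\tag{6}$$

**How a gap is proved.** For a gap of $\log G$ with $G\ge2$, we take $(Gx,Gy)\in\mathcal O$ and must achieve $(\max\{x,1\},\max\{y,1\})$.

If $x\le1$, the CTx transmits alone, which suffices by (2a). If $y\le 1$, note that (2b) and (2c) give $x\le\min\{1+\max\{S_p,C\},A_p\}$. This is achieved by direct transmission when $C\le S_p$, and otherwise by Lemma 3 with $f=b=1$, $x_1=x$.

So from now on $x,y>1$, and (2) and (3) are applied to $(Gx,Gy)$.

## III. Constant Gap for the Symmetric GCCIC

Here $S_p=S_c=S$ and $I_p=I_c=I$, and we drop the subscripts of $A$, $P$ and $E$.

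**Theorem 1.** For the symmetric GCCIC:

1. If $S\le I$, superposition coding achieves the capacity region to within 1 bit.
2. If $S>I$ and $C\ge(S+I)(1+I)$, DPC with superposition coding achieves the capacity region to within 1 bit.
3. If $S>I$, then for every $C$ the sum-capacity is known to within $\frac12\log40<2.67$ bits.

This contains [1, Thm. 1], which has a higher threshold in part 2 and 3.16 bits in part 3. Part 2 is the symmetric instance of Theorem 2-D below. We prove the other two parts here.

### A. Strong interference: capacity region to within 1 bit

Take $G=2$. Since $\mu=1$, the bounds (2a)–(2c) give

$$y\le1+S,\qquad x\le1+\max\{S,C\},\qquad xy\le A.$$

If $C>S$, the pair satisfies (6). If $C\le S$, it lies in the multiple access region of each receiver, so both can decode both messages without cooperation.

### B. Weak interference with $CP\le E$: a noncooperative scheme

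By (3) and (2e), the sum-capacity is at most $\log\Omega$, where

$$\Omega=\min\{2AP,\ 4E(E+CP)\}.$$

For part 3 it suffices to achieve $xy\ge\Omega/40$.

Let $CP\le E$ and $\xi=\eta=\sqrt{\Omega/8}$. Then $\xi^2\le\min\{AP/4,E^2\}$. Also $AP/4\le(1+S)^2$, because $I<S$. So (4) holds and Lemma 2 achieves $xy=\Omega/32$. If $\xi\le2$, zero rates already do so.

### C. Weak interference with $CP>E$: a cooperative scheme

Now $\Omega\le\min\{2AP,\,8CEP\}$. In Lemma 3 take $f=t=1/(1+I)$ and $v=u=1-f$. Then $N_p=1+fI\le2$ and $N_c=N_p+fS\in[P,E]$. Choose

$$x_1=y_1=\frac{N_c}{N_p},\qquad y_0=\frac{E}{N_c},\qquad x_0=\min\Big\{\frac{1+C}{1+fC},\ \frac AE\Big\}.$$

The alternative form of (5a) holds. The first two conditions of (5b) and condition (5d) are equalities. The first condition of (5c) holds because $E=A-vS\le A-vI$. The last conditions of (5b) and (5c) both read $x_0E\le A$.

We therefore achieve $xy=x_0EN_c/N_p^2\ge x_0EP/4$. Since $\frac{1+fC}{1+C}\le\frac1C+f$ and $E/f=(1+I)^2+S\ge A$, we have $\frac1{x_0E}\le\frac1{CE}+\frac1A$. Hence

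$$\frac{\Omega}{xy}\le4\Big(\frac{\Omega}{CEP}+\frac{\Omega}{AP}\Big)\le4(8+2)=40.\qquad∎$$

## IV. Constant Gap for the General GCCIC

**Theorem 2.** The capacity region of the GCCIC is achieved to within:

- **A)** 2 bits without cooperation, if $C\le S_p$ and either $S_pS_c\le(1+I_p)(1+I_c)$ or $I_pI_c=0$.
- **B)** 1 bit by superposition coding with a common primary message, if $S_p<C\le I_p$.
- **C)** $\frac12\log12<1.8$ bits by superposition coding, if $C\ge S_p$, $S_c\le I_c$, and either $S_pS_c\le2(1+I_p)(1+I_c)$ or $I_p=0$.
- **D)** 1 bit by DPC and superposition coding with private messages only, if $I_c\le S_c$ and $C\ge(S_p+I_c)(1+I_p)$.
- **E)** 2 bits, if $I_c\le S_c$ and $C\ge S_p$.

Cases A–D contain the corresponding cases of [1, Thm. 2]. In particular, the hypothesis $S_c\frac{1+I_p+S_p}{1+2I_p}\le I_c$ used there for Case C implies $S_pS_c\le2(1+I_p)I_c$.

In Cases C, D and E we always take $f=1/(1+I_p)$. There $C\ge S_p$, so (2b) and (2d) give

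$$Gx\le1+2C,\qquad G^2xy\le4A_c(1+fC).\tag{7}$$

### A. Case A: cooperation is not needed

Take $G=4$ and $(\xi,\eta)=(2x,2y)$. Since $C\le S_p$, the fraction in (2d) is at most $2P_p$. So (2a), (2b), (2d) and (3) give (4a). We show that (4b) follows from (4a).

Expanding both sides verifies the identity

$$A_pE_c-(1+S_p)A_c=\frac{I_c}{1+I_c}\big[(1+I_p)(1+I_c)-S_pS_c\big].$$

If the bracket is nonnegative, this identity and its mirror image give

$$A_pE_c\ge(1+S_p)A_c,\qquad A_cE_p\ge(1+S_c)A_p.$$

Their product gives $E_pE_c\ge(1+S_p)(1+S_c)\ge\xi\eta$. The first gives $A_pP_pE_c\ge(1+S_p)A_cP_p\ge\xi^2\eta$, and the second gives the remaining condition.

If $I_p=0$, the right sides in (4b) equal $A_pP_c$, $(1+S_p)A_pP_c$ and $(1+S_c)A_pP_c$, so (4b) again follows. The case $I_c=0$ is the mirror image. Lemma 2 achieves $(x,y)$.

### B. Case B: the whole primary message is common

Take $G=2$. The fraction in (2d) is at most 2, so (2a)–(2d) give

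$$y\le1+S_c,\qquad x\le1+C,\qquad x\big(1+\mu(y-1)\big)\le A_p,\qquad xy\le A_c.\tag{8}$$

If $I_c\ge S_c$, this is (6). Otherwise take $v=1$, $t=(y-1)/S_c$, $u=1-t$, $x_0=x$ and $y_1=y$. Then $N_p=1+\mu(y-1)$ and $N_c=y$, and (5) reduces to (8).

### C. Case C: strong interference at the PRx

Take $G=\sqrt{12}$, $b=1/(1+S_c)$, $v=1-f$ and $u=1-b$. Then $N_p=1$ and $N_c\le3$. By (2a), $3y\le1+S_c\le A_c-vI_p$. Give the common primary message as much rate as the CRx can decode:

$$y_0=y,\qquad x_0=\min\Big\{x,\ \frac{A_c}{3y}\Big\},\qquad x_1=\frac{x}{x_0}.$$

Then (5c) and (5d) hold. Also $x\le1+C$ by (7), and $xy\le A_p/6$ by (2c). The conditions left to check are

$$x_1\le1+fC,\qquad x_1\le1+fS_p+bI_c,\qquad x_1y\le1+fS_p+I_c.$$

If $x_1=1$, they hold because $y\le1+S_c\le1+I_c$. Otherwise $x_1=3xy/A_c\le A_p/(2A_c)$. The first condition is then (7). The second follows from the termwise bound $A_p/A_c\le1+fS_p+bI_c$. For the third,

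$$x_1y\le\frac{(1+S_c)A_p}{6A_c}\le\frac16\Big(1+I_c+\frac{S_p(1+S_c)}{A_c}\Big).$$

The last fraction equals $fS_p$ if $I_p=0$. Under the other hypothesis it is at most $fS_p+fS_pS_c\le fS_p+2(1+I_c)$. Either way the third condition holds.

### D. Cases D and E: weak interference at the PRx

Take $G=2$ in Case D and $G=4$ in Case E. Put $\nu=1+fI_p\le2$. The cognitive message is private and gets exactly the power it needs:

$$y_1=y,\qquad t=\frac{\nu(y-1)}{S_c}.$$

Then $t\le1$ by (2a), and (5d) is an equality. Since $N_p=1+\mu\nu(y-1)\le1+\mu(Gy-1)$, the bound (2c) gives

$$xN_p\le 2A_p/G.\tag{9}$$

Both sources divide their remaining power in the same proportion $q\in[0,1]$:

$$d=q(1-f),\quad v=(1-q)(1-f),\qquad b=q(1-t),\quad u=(1-q)(1-t).$$

Using $1+fI_p+tS_c=\nu y$, we get

$$A_p-vS_p-uI_c\ge qA_p,\qquad N_c\le2y+qA_c.\tag{10}$$

As $y_0=1$, the first condition of (5c) is automatic, and the second condition of (5b) follows from the first.

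*Suppose $x\le1+fC$.* Take $q=1$ and $x_1=x$. Then $v=u=0$ and $N_c=A_c$, and (5) follows from (9). This always applies in Case D, where $x\le A_p\le1+fC$.

*Suppose $x>1+fC$,* so that we are in Case E and $G=4$. Take

$$x_1=1+fC,\qquad x_0=\frac{x}{x_1},\qquad q=\frac1{2x_0}.$$

- At the CTx, $v+f\ge1-q\ge\frac12$, and $x\le1+C/2$ by (7). This gives (5a).
- At the PRx, (9) gives $xN_p\le A_p/2$, hence $x_1N_p\le qA_p$. With (10), this gives (5b).
- At the CRx, (7) gives $x_0y\le A_c/4$. With (10), $x_0N_c\le2x_0y+A_c/2\le A_c$, which is (5c). ∎

### E. Comparisons

Case E is not in [1]. Together with Cases A and C, it gives a 2 bit gap for *every* $C$ whenever $S_pS_c\le(1+I_p)(1+I_c)$.

Our treatment of Case B also repairs a step. The inner region used for that case in the arXiv version of [1] omits a constraint on $R_p$ at the PRx. For $I_c=0$ and large $S_c$ it contains $R_p=\log(1+C)$, which exceeds the cut-set bound $\log(1+S_p)$. The claimed 1 bit gap is nevertheless correct, as Section IV-B shows.

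## V. Constant Gap for the Z-channel and the S-channel

**Theorem 3 ([1, Thms. 3 and 4]).** The capacity regions of the Z-channel ($I_p=0$) and of the S-channel ($I_c=0$) are known to within 2 bits.

*Proof.* If $C\le S_p$, apply Theorem 2-A. If $C>S_p$ and $I_c\le S_c$, apply Theorem 2-E. In the remaining case $I_c>0$, so $I_p=0$ and Theorem 2-C applies. ∎

## VI. Conclusions

The four theorems of [1] follow from one outer bound, the Han–Kobayashi region, and a few explicit parameter choices in one cooperative scheme. We make no claim about the whole capacity region outside the stated regimes. For weak interference and weak cooperation, the additional outer bounds of [8] are needed.

## Appendix A: Proof of the Outer Bound

All signals here are vectors of the block length $N$, and we omit the vanishing terms from Fano's inequality. Let $\bar I=I/N$. Let $\bar h$ be $h/N$ minus $\log\pi e$ for each vector in its argument. Thus unit noise has $\bar h=0$, and a vector of power at most $\rho$ has $\bar h\le\log\rho$. In particular, $\bar h(Y_p)\le\log2A_p$ and $\bar h(Y_c)\le\log2A_c$.

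Write $Z$ for a fresh unit noise, and put

$$K_p=\sqrt{I_p}e^{j\theta_p}X_p+Z_c,\qquad K_c=\sqrt{I_c}e^{j\theta_c}X_c+Z_p.$$

We use two facts repeatedly. First, $X_c$ is a function of $(W_c,Y_{\mathsf f})$, and $W_c$ is independent of $W_p$ and the noises. Second, an input $X$ can be estimated linearly from $\sqrt aX+Z$ with error power at most $1/(1+a)$.

### A. The bounds (2a) and (2c)

Let $\varphi(a)=\bar I(X_c;\sqrt aX_c+Z\,|\,W_p)=\bar h(\sqrt aX_c+Z\,|\,W_p)$, which is nondecreasing in $a$. Then

$$R_c\le\varphi(S_c)\le\log(1+S_c),\qquad R_p\le\bar I(W_p;Y_p)\le\log2A_p-\varphi(I_c).$$

It remains to show $2^{\varphi(I_c)}\ge\mu2^{\varphi(S_c)}+1-\mu$. For $\mu=1$ this is monotonicity. For $\mu<1$, apply the conditional entropy power inequality [14, Sec. 2.2] to $\sqrt\mu\,(\sqrt{S_c}X_c+Z)+\sqrt{1-\mu}\,Z'$, where $Z'$ is another unit noise.

### B. The bounds (2b) and (2d)

Let $\psi(a)=\bar I(X_p;\sqrt aX_p+Z)$. Independent observations of $X_p$ with strengths $a$ and $a'$ are equivalent to one of strength $a+a'$. Therefore

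$$\psi(a)-\psi(a')\le\log^+\frac{1+a}{1+a'}.\tag{11}$$

Indeed, for $a>a'$ the difference is the information in an extra observation of strength $a-a'$, taken when $X_p$ is already known with error power at most $1/(1+a')$.

Given $(W_c,Y_{\mathsf f})$, we can subtract $X_c$ from any output. Hence

$$R_p\le\bar I(W_p;Y_{\mathsf f},Y_p|W_c)=\psi(S_p+C),\qquad \bar h(Y_{\mathsf f},Y_c|W_c)=\psi(I_p+C).$$

The first relation gives (2b). Next, $(W_c,Y_{\mathsf f}^{i-1},Y_{c,i})$ determines $K_{p,i}$. The chain rule and concavity of the logarithm then give $\bar h(Y_{\mathsf f}|Y_c,W_c)\le\log\big(1+\frac{C}{1+I_p}\big)$. So

$$R_c\le\bar h(Y_c)-\bar h(Y_c|W_c)\le\log2A_c-\psi(I_p+C)+\log\frac{1+I_p+C}{1+I_p}.$$

Adding the bound on $R_p$ and using (11) yields (2d).

### C. The bound (2e)

Give $(Y_{\mathsf f},K_p)$ to the PRx and $(Y_{\mathsf f},K_c)$ to the CRx. Given $Y_{\mathsf f}$, the signal $K_c$ is independent of $(W_p,Z_c)$, and $K_p$ is independent of $(W_c,Z_p)$. Thus

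$$
\begin{aligned}
R_p&\le\bar I(W_p;Y_{\mathsf f},K_p,Y_p)=\bar h(Y_{\mathsf f})+\bar h(K_p|Y_{\mathsf f})+\bar h(Y_p|K_p,Y_{\mathsf f})-\bar h(K_c|Y_{\mathsf f}),\\
R_c&\le\bar I(W_c;K_c,Y_c|Y_{\mathsf f})=\bar h(K_c|Y_{\mathsf f})+\bar h(Y_c|K_c,Y_{\mathsf f})-\bar h(K_p|Y_{\mathsf f}).
\end{aligned}
$$

The negative terms cancel in the sum. We have $\bar h(Y_{\mathsf f})\le\log(1+C)$. Estimating $X_p$ from $K_p$ gives $\bar h(Y_p|K_p,Y_{\mathsf f})\le\log2E_p$. Estimating $X_c$ from $K_c$ and $X_p$ from $Y_{\mathsf f}$ gives $\bar h(Y_c|K_c,Y_{\mathsf f})\le\log\big(2P_c+\frac{2I_p}{1+C}\big)$. These three bounds add up to (2e). ∎

## Appendix B: The Cooperative Achievable Scheme

Multiply the four rates $\log x_0,\log x_1,\log y_0,\log y_1$ by $1-\epsilon$. Each condition in (5) then either becomes strict or concerns only messages of rate zero, which cause no errors.

### A. Two point-to-point tools

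*Random coding.* Let an i.i.d. Gaussian codeword of length $n$ and received power $\rho$ be observed in independent Gaussian noise of power $\sigma^2$. Consider at most $2^{nR}$ competitors with the same law, each independent of the codeword and the noise. If $2^R<(\sigma^2+\rho)/\sigma^2$, then with probability tending to 1 none is as close to the observation as the true codeword. This is Shannon's union bound, so the competitors may depend on one another.

*DPC.* Let $Y=T+\Sigma+Z$ with independent i.i.d. Gaussian sequences $\Sigma$ and $Z$, where the encoder knows $\Sigma$ and $Z$ has power $\nu$. Every rate $R<\log(1+\rho/\nu)$ is achieved by a random code with the following property: up to vanishing total variation, $T$ is i.i.d. $\mathcal{CN}(0,\rho)$ and independent of $\Sigma$.

This is Costa's theorem [9] with a sampling encoder, in the spirit of [15]. We include the argument. Let $\Theta=T+\lambda\Sigma$ with $\lambda=\rho/(\rho+\nu)$, and let $J=I(\Theta;\Sigma)$. Costa's identity is $I(\Theta;Y)-J=\log(1+\rho/\nu)$.

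Give each message a list of $2^{n(J+2\delta)}$ independent words drawn from $p(\theta)$. Given $\Sigma=s$, the encoder scans its list and accepts $\theta$ with probability $\min\{1,\,2^{-n(J+\delta)}p(\theta|s)/p(\theta)\}$. It sends $\theta-\lambda s$ for the first accepted word. Each trial succeeds with probability $2^{-n(J+\delta)}a(s)$, where

$$a(s)=\int\min\{p(\theta|s),\,2^{n(J+\delta)}p(\theta)\}\,d\theta .$$

By the law of large numbers, $\mathbb E\,a(\Sigma)\to1$. So a word is found with probability tending to 1, and its law is within $1-a(s)$ of $p(\cdot|s)$ in total variation. The other lists are independent of $Y$. An information density threshold test therefore identifies the message when $R+J+2\delta<I(\Theta;Y)$.

### B. Encoding

Use $L$ blocks of length $n$. In block $i$ the primary message is $m_i=(k_i,l_i)$, with rates $\log x_0$ and $\log x_1$. The cognitive message is $(j_i,w_i)$, with rates $\log y_0$ and $\log y_1$. The messages $m_0$ and $m_L$ are fixed. With independent Gaussian codebooks for every layer and block, send

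$$
\begin{aligned}
X_p&=V(k_{i-1},k_i)+D(m_{i-1})+F(m_{i-1},m_i),\\
X_c&=U(k_{i-1},j_i)+B(m_{i-1})+T.
\end{aligned}
$$

Here $\sqrt{S_c}\,T$ encodes $w_i$ by DPC against $\Sigma=\sqrt{I_p}e^{j\theta_p}D+\sqrt{S_c}B$. If $y_1=1$, $T$ is simply drawn at random.

The layer $T$ depends on the other codebooks only through $\Sigma$. So, at a vanishing cost in error probability, we may treat it as Gaussian noise independent of them. It suffices to analyze each decoding step assuming that all earlier decisions were correct.

### C. Decoding

After block $i$, the CTx knows $m_{i-1}$ and decodes $m_i$. The receivers work backward from block $L$. The PRx knows $m_i$ and searches over $(m_{i-1},j_i)$, but needs only $m_{i-1}$ to be correct. The CRx knows $k_i$ and decodes $(k_{i-1},j_i)$, treating $D,F,B,T$ as noise.

All three use minimum distance decoding. The table lists every class of harmful competitors. The layers not listed agree with the transmitted ones or are part of the noise.

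| Node | Wrong indices | Independent layers | $2^R$ at most | $\sigma^2$ | $\sigma^2+\rho$ |
|---|---|---|---|---|---|
| CTx | $l_i$ only | $F$ | $x_1$ | $1$ | $1+fC$ |
| CTx | $k_i$, any $l_i$ | $V,F$ | $x$ | $1$ | $1+(v+f)C$ |
| PRx | $l_{i-1}$ only | $D,F,B$ | $x_1$ | $N_p$ | $A_p-vS_p-uI_c$ |
| PRx | $l_{i-1}$ and $j_i$ only | $D,F,B,U$ | $x_1y_0$ | $N_p$ | $A_p-vS_p$ |
| PRx | $k_{i-1}$, any others | $V,D,F,B,U$ | $xy_0$ | $N_p$ | $A_p$ |
| CRx | $j_i$ only | $U$ | $y_0$ | $N_c$ | $A_c-vI_p$ |
| CRx | $k_{i-1}$, any $j_i$ | $V,U$ | $x_0y_0$ | $N_c$ | $A_c$ |

The seven random coding conditions are exactly (5a)–(5c). The CRx then subtracts $V$ and $U$. It is left with a dirty paper channel of input power $tS_c$ and noise power $1+fI_p$, so it recovers $w_i$ by (5d).

If $d=b=0$, the CTx needs only $k_i$. It can decode $k_i$ from $V$, treating $F$ as noise, when $x_0\le(1+C)/(1+fC)$. This is the alternative to (5a).

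To meet the power constraints, reduce all variances slightly and replace any block of energy above $n$ by zero, an event of vanishing probability. Finally, fix a good realization of the random code and let $n\to\infty$, then $L\to\infty$, then $\epsilon\to0$. ∎
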